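# Displaceable minimal Lagrangians in Hermitian symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** H. Ono and Iriyeh–Ma–Miyaoka–Ohnita conjectured that minimal Lagrangians in irreducible Hermitian symmetric spaces of compact type are Hamiltonian non-displaceable. We show that this fails in all but finitely many such spaces. In $\mathbb{CP}^n$, for $n\ge 9$, the counterexamples are Hamiltonian stable group orbits, built from two pieces whose closed–open maps single out different primes.

## 1. Introduction

### 1.1. Background

A minimal Lagrangian in a positive Kähler–Einstein manifold is monotone [CG], so it is natural to compare minimality with Floer-theoretic rigidity. The following conjecture of H. Ono and of Iriyeh, Ma, Miyaoka and Ohnita is recorded in [IMMO].

**Conjecture.** *Every compact connected minimal Lagrangian submanifold of an irreducible Hermitian symmetric space of compact type is Hamiltonian non-displaceable.*

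It is known for real forms [Oh2], for the Clifford torus [Ch, BEP], and for most Gauss images of isoparametric hypersurfaces [IMMO]. It also holds for the Chiang Lagrangian in $\mathbb{CP}^3$ [EL1] and for the tetrahedral Lagrangian in the quadric threefold [S1].

The last two examples are group orbits whose Floer cohomology survives only at one prime. Smith [S1] explained this by studying the points where discs meet the complement of the open complexified orbit, which he calls *poles*. Control of the poles computes the closed–open map on cycles in that complement, and the relations in quantum cohomology then restrict the characteristic.

Two such restrictions can contradict each other. Vanishing of Floer cohomology does not by itself displace anything. For instance, the Floer argument for $\mathrm{PU}(d)\subset\mathbb{CP}^{d^2-1}$ works only when $d$ is a prime power [EL2], and the other cases are left open in [ME]. In our examples the contradiction is $3-2=1$, and this subtraction can be carried out by a unitary map.

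Displaceable *monotone* Lagrangians in projective spaces and quadrics were found by Oakley–Usher [OU]; see also Lou–Zhang [LZ]. Pabiniak [Pab] and Cho–Kim–Oh [CKO] displace Gelfand–Cetlin fibres using permutation matrices. To our knowledge, minimality has not been considered in connection with these examples.

### 1.2. Outline of the paper

All Lagrangians are closed, connected and embedded. Our main result is the following.

**Theorem 1** (Corollary 3.5, Propositions 4.1, 5.2 and 5.3). *Each of the following spaces contains a Hamiltonian displaceable minimal Lagrangian:*

1. *$\mathbb{CP}^n$ for $n\ge9$;*
2. *$\mathrm{Gr}(k,n)$ for $k\ge2$, $n>2k$ and $(k,n)\neq(2,6)$;*
3. *the quadric $Q_n$, $\mathrm{SO}(2n)/\mathrm U(n)$, $\mathrm{Gr}(n,2n)$ and $\mathrm{Sp}(2n)/\mathrm U(2n)$, for all sufficiently large $n$;*
4. *$\mathrm{Sp}(n)/\mathrm U(n)$ for odd $n\ge9$.*

*In particular, the conjecture fails for all but finitely many irreducible Hermitian symmetric spaces of compact type. In cases 1–3 the displacing map is an isometry.*

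Section 2 collects the facts about symmetric minimal Lagrangians that we need. Section 3 studies the Lagrangians $L_{a,b,c}\subset\mathbb{CP}^{4a+6b+c-1}$ assembled from $a$ unitary bases of $\mathbb C^2$, $b$ equilateral triangles and $c$ circles. For these, the primes account exactly for displaceability.

**Theorem 2** (Propositions 3.3, 3.7 and 3.8, Corollary 3.5). *The Lagrangian $L=L_{a,b,c}$ is homogeneous, minimal and Hamiltonian stable. If its self-Floer cohomology over a field $\mathbf k$ is non-zero for some rank one local system, then $\operatorname{char}\mathbf k=2$ when $a>0$, and $\operatorname{char}\mathbf k=3$ when $b>0$. It is displaceable if and only if $a$ and $b$ are both positive.*

So the conjecture cannot be repaired by assuming homogeneity or stability. Floer theory restricts the characteristic and proves the non-displaceability half of Theorem 2. The displacement of the examples is elementary.

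Section 4 treats Grassmannians by the same subtraction. Section 5 treats the remaining families, using Lagrangians which are circles of orbits rather than single orbits.

We do not decide the conjecture in the finitely many spaces left over. These include $\mathbb{CP}^n$ for $2\le n\le 8$ and the two exceptional spaces. We also give no explicit threshold in case 3.

## 2. Minimal Lagrangians with symmetry

### 2.1. Preliminaries

Let $(X,g,J)$ be a compact Kähler manifold with $\mathrm{Ric}=\kappa g$ and $\kappa>0$. Let a compact connected group $K$ act by holomorphic isometries, and normalise the moment map $\mu$ to have mean zero. By Matsushima's theorem, each component $\mu_\xi$ is then a Laplace eigenfunction.

**Definition 2.1.** A $K$-invariant submanifold $Z\subset\mu^{-1}(0)$ is *regular* if $Z\to Y=Z/K$ is a fibre bundle and $\dim Z+\dim K\cdot x=\dim X$ for $x\in Z$.

The dimension condition gives $T_xZ=(J\mathfrak k\cdot x)^\perp$. The quotient $Y$ is Kähler, with the metric making the projection a Riemannian submersion, and preimages of Lagrangians are Lagrangian. We write $V\colon Y\to\mathbb R$ for the orbit volume. If $K$ acts freely on $\mu^{-1}(0)$, modulo the kernel of its action, then the whole zero level is regular.

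The next lemma is standard; compare [HL, Pa, BG].

**Lemma 2.2.**

(i) *A Lagrangian $K$-orbit in $\mu^{-1}(0)$ is minimal.*

(ii) *If $Z$ is regular and $L'\subset Y$ is Lagrangian, then its preimage $L$ is minimal if and only if $L'$ is stationary for $\int V\,d\mathrm{vol}$. For constant $V$ this means that $L'$ is minimal.*

(iii) *If $Z$ is also compact and $L'$ is displaceable, then $L$ is displaceable.*

*Proof.* Let $L\subset\mu^{-1}(0)$ be any invariant Lagrangian, with mean curvature $H$. For $\xi\in\mathfrak k$, the field $\nabla\mu_\xi=\pm J\xi_X$ is normal to $L$. It is holomorphic, so the Hessian of $\mu_\xi$ is $J$-invariant. The trace of this Hessian over $TL$ is therefore half of its full trace, which is a multiple of $\mu_\xi|_L=0$. Hence
$$\langle H,\nabla\mu_\xi\rangle=-\operatorname{div}_L\nabla\mu_\xi=0 .$$
If $L$ is an orbit, these fields span the normal bundle, proving (i).

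In (ii), the field $H$ is invariant and orthogonal to both $\mathfrak k\cdot x$ and $J\mathfrak k\cdot x$. It is thus the horizontal lift of a normal field on $L'$. The volume of $L$ is $\int_{L'}V\,d\mathrm{vol}$, and its derivative along this field is $-\int_L|H|^2$. This proves one implication, and the other is immediate.

For (iii), pull a displacing Hamiltonian back to $Z$ and extend it to $X$. The resulting flow preserves $Z$ and covers the flow on $Y$. ∎

### 2.2. Blocks

**Definition 2.3.** A *block* in an $N$-dimensional Hermitian vector space $E$ is an orbit $\Lambda$ of a compact connected group $G\subset\mathrm U(E)$ containing the scalars, such that $\dim\Lambda=N$ and
$$\langle\xi x,x\rangle=\operatorname{tr}\xi\qquad\text{for all }\xi\in\mathfrak g,\ x\in\Lambda .$$

Taking $\xi=i$ gives $|x|^2=N$, so the equation says that $\mathbb P\Lambda=\Lambda/\mathrm U(1)$ lies in the zero level of the normalised moment map on $\mathbb P(E)$. This orbit is isotropic and has dimension $N-1$. By Lemma 2.2(i) it is a minimal Lagrangian. A product of blocks is a block for the product group.

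We use the unit circle in $\mathbb C$ and two further examples.

* For $n\ge k$, let
$$\mathsf R_{k,n}=\{\sqrt n\,uR : u\in\mathrm U(k),\ R\in\mathbb R^{k\times n},\ RR^T=I\}.$$
This is an orbit of $\mathrm U(k)\times\mathrm{SO}(n)$ of dimension $kn$. Its points $M$ satisfy $MM^\dagger=nI$ and have $M^\dagger M$ real, which are the required equations. We write $\mathsf U=\mathsf R_{2,2}=\sqrt2\,\mathrm U(2)$.

* The *triangle* is
$$\mathsf T=\{B=(x_1,x_2,x_3)\in\mathbb C^{2\times3}: BB^\dagger=3I,\ |x_j|^2=2\}.$$
Such a matrix is determined up to $\mathrm U(2)$ by its kernel, which is an arbitrary point of the Clifford torus in $\mathbb{CP}^2$. So $\mathsf T$ is a six-dimensional orbit of $\mathrm U(2)\times\mathrm U(1)^3$, and its defining equations are the required ones.

These orbits are of the kind produced by castling in [PP]. The image of $\mathsf T$ in $(\mathbb{CP}^1)^3$ belongs to the family studied in [S2].

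## 3. Bases and triangles

### 3.1. Basic properties

**Definition 3.1.** Let $N=4a+6b+c\ge2$, and set
$$L=L_{a,b,c}=\mathbb P\big(\mathsf U^a\times\mathsf T^b\times(S^1)^c\big)\subset X=\mathbb{CP}^{N-1}.$$
We denote the homogeneous coordinates by $A_i\in\mathbb C^{2\times2}$, $B_i\in\mathbb C^{2\times3}$ and $z_l\in\mathbb C$.

The image $K\subset\mathrm{PU}(N)$ of the product group acts freely and transitively on $L$. Thus $L$ is orientable and spin, and it is minimal and hence monotone. The complexification $K_{\mathbb C}$ has a free open orbit $W$, which retracts onto $L$. The complement of $W$ has the following irreducible components:

* the quadrics $Q_i=\{\det A_i=0\}$;
* the quadrics $D_i^{jk}$, on which columns $j$ and $k$ of $B_i$ are dependent;
* the hyperplanes $H_l=\{z_l=0\}$.

As in [S1, §3.4], we wedge together the vector fields given by a basis of $\mathfrak k$. This gives an anticanonical section vanishing exactly on $X\setminus W$. It is a product of polynomials, one for each block, whose degrees are the dimensions $4$, $6$ and $1$ of the blocks. This forces the multiplicities, so its divisor is
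$$Y_L=2\sum_i Q_i+\sum_{i,\,j<k}D_i^{jk}+\sum_l H_l .$$
Along $L$ the section is a real volume element of $TL$. Consequently [Au, Lemma 3.1]
$$\text{the Maslov index of a disc }u\text{ is }2\,[u]\cdot Y_L. \tag{1}$$

We will also need the subvariety $\Sigma_i=\{\operatorname{rank}B_i\le1\}$. It is a cone over the Segre embedding of $\mathbb{CP}^1\times\mathbb{CP}^2$, so it has codimension $2$ and degree $3$.

### 3.2. The closed–open map

We use the pearl complex of $L$ over $\mathbf k[t]$, with $|t|=2$, for a generic almost complex structure close to $J$. Setting $t=1$ computes Floer cohomology. We need two standard facts; see [BC, Bu] and [S1, §4.8].

**(F1)** For a generic chain $\Gamma$ of real codimension $r$ in $X$, count the pearly trajectories in which one disc, possibly constant, maps an interior marked point to $\Gamma$. This gives a cochain $\mathrm{co}(\Gamma)$ of degree $r$, with $d\,\mathrm{co}(\Gamma)=\pm\mathrm{co}(\partial\Gamma)$. Only trajectories of total index at most $r$ contribute, and the $t^0$ term represents $\Gamma\cap L$. On cycles, $\mathrm{co}$ induces the unital ring homomorphism $\mathcal{CO}^0\colon QH^*(X)\to HF^*(L,L)$.

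**(F2)** If some multiplicative generators of $H^*(L;\mathbf k)$ all occur as $t^0$ terms of pearl cocycles, then $HF^*(L,L;\mathbf k)\cong H^*(L;\mathbf k)$ additively. In particular $L$ is non-displaceable.

**Lemma 3.2.** *The cochains $\mathrm{co}(Q_i)$ and $\mathrm{co}(\Sigma_i)$ vanish.*

*Proof.* By (1) and positivity of intersections, a $J$-holomorphic disc with a pole on $Q_i$ has index at least $4$. Since $\Sigma_i$ lies in all three $D_i^{jk}$, a disc with a pole on $\Sigma_i$ has index at least $6$.

Constant discs miss both subvarieties, and non-constant spheres have index at least $2N\ge8$. So no stable map of index at most $2$ meets $Q_i$, and none of index at most $4$ meets $\Sigma_i$. By Gromov compactness this persists for almost complex structures close to $J$, and for small perturbations of the cycles. Now apply (F1). ∎

**Proposition 3.3.** *Suppose that $HF^*(L,L;\mathbf k)\ne0$ for some rank one local system. If $a>0$ then $\operatorname{char}\mathbf k=2$, and if $b>0$ then $\operatorname{char}\mathbf k=3$.*

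*Proof.* The hyperplane class $h$ is invertible in $QH^*(X;\mathbf k)$. The classes dual to $Q_i$ and $\Sigma_i$ are $2h$ and $3h^2$, where the classical and quantum squares agree because $N>2$. Lemma 3.2 gives $2\,\mathcal{CO}^0(h)=0$ in the first case and $3\,\mathcal{CO}^0(h)^2=0$ in the second. An invertible element of a non-zero $\mathbf k$-algebra cannot be killed by a non-zero scalar. ∎

### 3.3. Displacement

When $a$ and $b$ are both positive, these two relations together kill the unit. The geometric counterpart is to subtract two columns from three.

**Lemma 3.4.** *Suppose that $0<n_2-n_1<k$, and let*
$$\mathcal Z=\{(M_1,M_2)\in\mathbb C^{k\times n_1}\oplus\mathbb C^{k\times n_2}: M_1M_1^\dagger=n_1I,\ M_2M_2^\dagger=n_2I\}.$$
*Let $\gamma$ exchange $M_1$ with the first $n_1$ columns of $M_2$. Then $\gamma\mathcal Z\cap\mathcal Z=\emptyset$.*

*Proof.* Write $M_2=(M',M'')$, where $M'$ has $n_1$ columns. At a point of the intersection we have $M'M'^\dagger=n_1I$, and hence $M''M''^\dagger=(n_2-n_1)I$. The right-hand side has rank $k$, but $M''$ has fewer than $k$ columns. ∎

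**Corollary 3.5.** *If $a,b>0$ then $L_{a,b,c}$ is displaced by a unitary map. In particular $L_{1,1,n-9}\subset\mathbb{CP}^n$ is a displaceable minimal Lagrangian for every $n\ge9$.*

*Proof.* Apply Lemma 3.4 to $(A_1,B_1)$, with $(k,n_1,n_2)=(2,2,3)$, and extend $\gamma$ by the identity on the other coordinates. The product block and its image are disjoint $\mathrm U(1)$-invariant subsets of the same sphere, so their projectivisations are disjoint. The group $\mathrm U(N)$ is connected and acts in a Hamiltonian way. ∎

### 3.4. Non-displaceability

We now show that neither kind of block can be dropped. The first step is to classify the index $2$ discs by their poles, following [S1, §4.4].

**Lemma 3.6.** *Suppose that $a=0$. For each component $D$ of $Y_L$ and each point of $L$, there is exactly one index $2$ disc through that point with its pole on $D$, up to reparametrisation.*

*Proof.* We first construct such a disc $u_D$, with coordinate $z$. For $D=H_l$, multiply $z_l$ by $z$. For $D=D^{jk}_i$, let $x$ be the remaining column of $B_i$, and multiply by $z$ the components along $x$ of columns $j$ and $k$. In both cases $u_D(z)=\lambda(z)u_D(1)$ for a homomorphism $\lambda\colon\mathbb C^*\to K_{\mathbb C}$ which sends the unit circle into $K$. The only pole of $u_D$ is a transverse intersection with $D$ at $0$.

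By (1), any index $2$ disc $u$ has a single pole. It is a transverse intersection with one component $D$, away from the others, and we place it at $0$.

The complement in $D$ of the other components is a single $K_{\mathbb C}$-orbit. Hence $(g,z)\mapsto g\,u_D(z)$ is a submersion along $z=0$, onto a neighbourhood of this orbit. Near $0$ we can therefore write $u(z)=g(z)u_D(\phi(z))$, with $\phi(0)=0$ and $\phi'(0)\neq0$. Absorbing $\lambda(\phi(z)/z)$ into $g$, we may take $\phi(z)=z$.

Since $K_{\mathbb C}$ acts freely on $W$, the map $g$ extends holomorphically over the whole disc, with boundary values in $K$. Reflection extends it to a holomorphic map from $\mathbb{CP}^1$ to the affine variety $K_{\mathbb C}$, so it is constant. Thus $u$ is a $K$-translate of $u_D$. As $K$ acts freely and transitively on $L$, the lemma follows. ∎

**Proposition 3.7.** *If $ab=0$ then $L_{a,b,c}$ is non-displaceable.*

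*Proof.* **The case $a=0$.** The Lagrangian $L_{0,b,1}$ is the preimage of $L_{0,b,0}$ under reduction by a circle. By Lemma 2.2(iii) we may therefore assume that $c\ge1$. Then $L\cong\mathrm U(2)^b\times\mathrm U(1)^{2b+c-1}$. We work over $\mathbf k=\overline{\mathbb F}_3$ and verify (F2).

Intersection numbers identify $H_2(X,L)=H_2(X,W)$ with the free abelian group on the classes $\beta_D=[u_D]$. The class of a line is $\sum_D\deg(D)\beta_D$. A rank one local system is thus a choice of holonomies $\theta_D\in\mathbf k^*$ around the loops $\partial\beta_D$, subject to $\prod_D\theta_D^{\deg D}=1$.

Discs on a homogeneous Lagrangian are regular [EL1, Lemma 3.2]. By Lemma 3.6 there are therefore signs $\epsilon_D$ such that a Morse cocycle $x$ of degree $1$ has pearl differential
$$dx=t\sum_D\epsilon_D\theta_D\langle x,\partial\beta_D\rangle\cdot1 .$$
Put $\theta_D=\epsilon_D\deg(D)\,\rho$. The degrees are $1$ and $2$, so we can choose $\rho\in\mathbf k^*$ to satisfy the product condition. Since $\sum_D\deg(D)\,\partial\beta_D=0$, we get $dx=0$ for every such $x$.

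Next take a generic codimension $2$ linear subspace $P$, and a chain $\Gamma_i$ with $\partial\Gamma_i=\Sigma_i-3P$. By (F1) and Lemma 3.2, $\mathrm{co}(\Gamma_i)$ is a cocycle in characteristic $3$. Let $y_i\in H^3(L;\mathbf k)$ be the class of its $t^0$ term, and let $S_j\subset L$ be an orbit of the $j$th copy of $\mathrm{SU}(2)$. Then $\langle y_i,S_j\rangle$ is, up to sign, the linking number of $\Sigma_i$ with $S_j$ modulo $3$.

We compute this in the chart $z_c=1$, using a chain bounded by $S_j$ in which only $B_j$ varies. For $j\ne i$ the chain misses $\Sigma_i$, so the answer is zero. For $j=i$, the rank two matrices in $\mathbb C^{2\times3}$ retract onto the Stiefel manifold $\mathrm{SU}(3)$. In it, $S_i$ is a translate of the standard $\mathrm{SU}(2)$ and generates $H_3$. The complement of the rank two locus is irreducible of codimension $2$, so linking with it is an isomorphism $H_3\to\mathbb Z$. Hence $\langle y_i,S_i\rangle=\pm1$.

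It follows that the $y_i$ and $H^1(L;\mathbf k)$ generate $H^*(L;\mathbf k)$, and (F2) applies.

**The case $b=0$.** Here it is quicker to use the Entov–Polterovich quasi-state $\zeta$ of $\mathbb{CP}^{N-1}$ over $\mathbb F_2$ [BEP, EP]. It is monotone, normalised, invariant under Hamiltonian diffeomorphisms, and linear on Poisson-commuting functions. A closed set $S$ is called superheavy if $\zeta(f)\le\max_Sf$ for all $f$. Superheavy sets are non-displaceable, and both $\mathbb{RP}^{N-1}$ and the Clifford torus are superheavy.

Let $\mu_i$ be the moment map of the $i$th copy of $\mathrm{SU}(2)$, and let $\mu_0$ be that of the torus which rescales the blocks. Each copy of $\mathrm{SU}(2)$ preserves a real structure on $\mathbb C^N$, so $\mu_i$ vanishes on a unitary image of $\mathbb{RP}^{N-1}$. The map $\mu_0$ vanishes on the Clifford torus. The functions $|\mu_i|^2$ commute, so $F=\sum_{i\ge0}|\mu_i|^2$ has $\zeta(F)=0$.

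The zero set of $F$ is $L$. Given $f$ and $\delta>0$, we therefore have $f\le\max_Lf+\delta+CF$ for large $C$. Applying $\zeta$ shows that $L$ is superheavy. ∎

### 3.5. Hamiltonian stability

By Oh's criterion [Oh1], a minimal Lagrangian is Hamiltonian stable if and only if its first positive Laplace eigenvalue is at least $\kappa$. For the Fubini–Study metric induced from the unit sphere, $\kappa=2N$.

**Proposition 3.8.** *Every $L_{a,b,c}$ is Hamiltonian stable.*

*Proof.* The product block lies in the sphere of radius $\sqrt N$. So we must show that its non-constant $\mathrm U(1)$-invariant eigenfunctions have eigenvalue at least $2$. It suffices to prove the following for each factor, where $w$ is the $\mathrm U(1)$-weight of an eigenfunction:

$(*)$ the eigenvalue is at least $1$ if $w\ne0$, and at least $2$ if $w=0$ and the function is non-constant.

Indeed, a product of total weight zero with one factor of non-zero weight has at least two such factors.

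On the circle the eigenvalue is $w^2$. On $\mathsf U$, the representation of highest weight $(m_1,m_2)$ has $w=m_1+m_2$ and eigenvalue $\frac12(m_1^2+m_2^2+m_1-m_2)$. Both satisfy $(*)$.

The triangle is the quotient of $\mathrm U(1)^3\times\mathrm{SU}(2)$ by the diagonal element $-1$. Let $\sigma$ be the vector of Pauli matrices. At a base point, the unit vectors $e_j=\frac12\langle\sigma x_j,x_j\rangle\in\mathbb R^3$ sum to zero, and we take their span to be the $xy$-plane.

Write a Lie algebra element as $\big((i\vartheta_j),\,i\,p\cdot\sigma\big)$. Put $\vartheta_j=\vartheta_0+q\cdot e_j$ with $q$ in that plane, and split $p=p'+p_ze_z$. Its squared length is
$$2\sum_j\big(\vartheta_j^2+2\vartheta_j\,p\cdot e_j+|p|^2\big)=6\vartheta_0^2+3|q+p'|^2+3|p'|^2+6p_z^2 .$$

Consider a character $(m_1,m_2,m_3)$ of the torus, tensored with the spin $s$ representation, whose angular momentum operators are $S_x,S_y,S_z$. Here $w=\sum m_j$ and $2s\equiv w \pmod 2$. Let $v=\sum m_je_j$, so that $|v|^2=\frac12\big(3\sum m_j^2-w^2\big)$ is an integer. It vanishes only if all the $m_j$ agree. Taking the $x$-axis along $v$, the Laplacian acts as
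$$\mathcal E=\tfrac16w^2+\tfrac13|v|^2+\tfrac13(2S_x-|v|)^2+\tfrac43S_y^2+\tfrac23S_z^2 .$$

If $|w|\ge3$ then $\mathcal E\ge\frac32$. If $|w|=2$ then $|v|\ge1$, so $\mathcal E\ge1$. If $|w|=1$ then $|v|\ge1$ and $s$ is a half-integer, so $S_y^2,S_z^2\ge\frac14$ and again $\mathcal E\ge1$.

If $w=0$ then $s$ is an integer, and $|v|^2$ is $0$, $3$, or at least $9$. The last case is immediate. If $v=0$ and $s\ge1$, then $\mathcal E\ge\frac43s(s+1)-\frac23s^2\ge2$.

Finally suppose that $|v|^2=3$. For $s=0$ we have $\mathcal E=2$. For $s\ge2$ we use $S_y^2+S_z^2\ge s$ to get $\mathcal E\ge1+\frac23s>2$. For $s=1$,
$$\mathcal E=\tfrac{14}3-\big(\tfrac23S_z^2+\tfrac4{\sqrt3}S_x\big).$$
The operator in brackets has eigenvalues $\frac83$, $\frac23$ and $-2$, so $\mathcal E\ge2$. ∎

## 4. Grassmannians

The reduction of $\mathbb P(\mathbb C^{k\times n})$ by $\mathrm{SU}(k)$ is
$$\{M: MM^\dagger=nI\}/\mathrm U(k)=\mathrm{Gr}(k,n).$$
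The commuting action of $\mathrm U(n)$ is transitive on the quotient. So the quotient metric is the symmetric one, and the orbit volume is constant. By Lemma 2.2(ii), a $\mathrm U(k)$-invariant block in this level set descends to a minimal Lagrangian in $\mathrm{Gr}(k,n)$.

**Proposition 4.1.** *If $k\ge2$, $n>2k$ and $(k,n)\ne(2,6)$, then $\mathrm{Gr}(k,n)$ contains a minimal Lagrangian which is displaced by a permutation matrix.*

*Proof.* Take the block $\prod_i\mathsf R_{k,n_i}$, where
$$(n_i)=\begin{cases}\big(\frac{n-1}2,\frac{n+1}2\big)&n\text{ odd},\\[2pt] \big(\frac n2-1,\frac n2+1\big)&n\text{ even},\ k\ge3,\\[2pt] (2,3,n-5)&n\text{ even},\ k=2 .\end{cases}$$
In each case $\sum n_i=n$, every $n_i\ge k$, and $0<n_2-n_1<k$. The block is invariant under the diagonal $\mathrm U(k)$ and satisfies $MM^\dagger=nI$. The map $\gamma$ of Lemma 3.4 displaces it. Since $\gamma$ permutes columns, it commutes with $\mathrm U(k)$ and descends to the Grassmannian. ∎

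In $\mathrm{Gr}(2,5)$ one can equally use $\mathsf U\times\mathsf T$. The resulting Lagrangian is a Gelfand–Cetlin fibre of the type displaced in [CKO], so in that case the new observation is its minimality.

## 5. Quadrics and the remaining families

### 5.1. A reduction to curves

The examples in this section lie over small curves in a two-dimensional reduced space, in the spirit of [OU]. Our task is to make them minimal.

Let $\mathbb F$ be $\mathbb R$, $\mathbb C$ or $\mathbb H$, with real dimension $\delta$. Let $G_{\mathbb F}(N)$ be $\mathrm{SO}(N)$, $\mathrm U(N)$ or $\mathrm{Sp}(N)$ respectively. For $N\ge3$, consider the adjoint orbit
$$Y_{\mathbb F}(N)=\{uv^\dagger-vu^\dagger: u,v\in\mathbb F^N\text{ orthonormal}\},$$
which has dimension $2\delta(N-1)-2$. It is respectively the quadric $Q_{N-2}$, the flag manifold $\mathrm{Fl}(1,N-1;N)$, or the Grassmannian of isotropic $2$-planes in $\mathbb C^{2N}$.

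We give it the Kähler structure of an adjoint orbit. At a point $A$, the complex structure is $\operatorname{ad}A/|\operatorname{ad}A|$, and the tangent vector $[\xi,A]$ has squared length $\langle|\operatorname{ad}A|\xi,\xi\rangle$. This metric is Einstein, because it is invariant and its class is proportional to $c_1$. The proportionality is automatic when $b_2=1$, and for $\mathbb F=\mathbb C$ it follows from the symmetry of the eigenvalues $i,0,-i$.

Write $N=N_1+N_2+N_3$ with all $N_i\ge2$, and let $K=\prod_iG_{\mathbb F}(N_i)$. Its normalised moment map takes the diagonal blocks of a matrix. Let $\Omega\subset S^2$ be the open positive octant. For $\nu\in\Omega$ and unit vectors $x_i\in\mathbb F^{N_i}$, put
$$A(\nu,x)=\sum_{(i,j,k)\text{ cyclic}}\nu_k\,(x_ix_j^\dagger-x_jx_i^\dagger).$$
This lies in $Y_{\mathbb F}(N)$ and has zero diagonal blocks.

The matrix determines $\nu$, and it determines $x$ up to simultaneous right multiplication by a unit scalar. So these matrices form a submanifold $Z\subset\mu^{-1}(0)$ with $Z/K=\Omega$. The orbits have dimension $\delta(N-1)-2$, so $Z$ is regular.

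**Lemma 5.1.** *The quotient metric on $\Omega$ is round, with radius independent of the $N_i$. The orbit volume is a constant multiple of*
$$V_0(\nu)\prod_{i=1}^3(1-\nu_i^2)^{\delta(N_i-1)/2},$$
*where $V_0$ is smooth, positive and independent of the $N_i$.*

*Proof.* Fix $x$, and let $E$ be the $\mathbb F$-span of the $x_i$. The surface $\nu\mapsto A(\nu,x)$ is part of an adjoint orbit of $\mathrm{SO}(3)$, so it is a round complex curve. Since it lies in $\mu^{-1}(0)$, it is symplectically orthogonal to the $K$-orbits. Being complex, it is also metrically orthogonal to them. This proves the first claim.

The tangent space to an orbit is spanned by two kinds of vectors. The first kind rotate each $x_i$ within $x_i\mathbb F$. They are tangent to the copy of $Y_{\mathbb F}(3)$ supported on $E$, and their contribution to the volume is a factor $V_0(\nu)$.

The second kind move $x_i$ in a direction $\eta\in\mathbb F^{N_i}$ orthogonal to $x_i\mathbb F$. They are orthogonal to the first kind, as one sees by applying the isometry which is $1$ on $E$ and $-1$ on $E^\perp$. On them $|\operatorname{ad}A|=1$, so the metric is Euclidean. The squared length is thus a fixed multiple of $|\eta|^2|Ax_i|^2=|\eta|^2(1-\nu_i^2)$, and different values of $i$ give orthogonal vectors. There are $\delta(N_i-1)$ such directions for each $i$. ∎

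### 5.2. Small closed geodesics

**Proposition 5.2.** *For all sufficiently large $N$, the space $Y_{\mathbb F}(N)$ contains a minimal Lagrangian which is displaced by an element of $G_{\mathbb F}(N)$.*

*Proof.* Write $N=3m+e$ with $e\in\{0,1,2\}$, and take $(N_1,N_2,N_3)=(m,m,m+e)$. By Lemma 2.2(ii), we need an embedded closed curve in $\Omega$ which is stationary for $\int V\,ds$. By Lemma 5.1,
$$\log V=\tfrac12\delta(m-1)f+f_e+\text{constant},\qquad f=\sum_i\log(1-\nu_i^2),$$
where $f_e$ is smooth and independent of $m$.

In the coordinates $\nu_i^2$, the function $f$ has negative definite Hessian and is invariant under permutations. So $\nu_0=(1,1,1)/\sqrt3$ is a critical point, at which the Hessian is $-\alpha$ times the round metric for some $\alpha>0$.

Set $\varepsilon=\big(\tfrac12\alpha\delta(m-1)\big)^{-1/2}$, and write normal coordinates at $\nu_0$ as $\varepsilon y$. After rescaling the metric by $\varepsilon^{-2}$ and dropping constants, the weight becomes
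$$\log V=\frac{f(\varepsilon y)-f(0)}{\alpha\varepsilon^2}+f_e(\varepsilon y)-f_e(0).$$
On $|y|\le2$, both the metric and this function depend smoothly on $(\varepsilon,y)$, including at $\varepsilon=0$. There the weighted length is the Euclidean functional $\int e^{-|y|^2/2}ds$.

For a polar graph $r=1+\phi(\vartheta)$, this limiting functional is $\int e^{-r^2/2}\sqrt{r^2+r'^2}\,d\vartheta$. The unit circle is stationary; it is the self-shrinking circle of curve shortening flow [AL]. The linearised Euler–Lagrange operator there is a non-zero multiple of
$$\phi\longmapsto-\phi''-2\phi .$$
This is an isomorphism $C^2(S^1)\to C^0(S^1)$, because $2$ is not the square of an integer.

For each of the three values of $e$, the implicit function theorem now gives a stationary embedded curve for all small $\varepsilon$. It is smooth, since it solves a smooth ordinary differential equation. Its preimage in $Z$ is a minimal Lagrangian.

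To displace it, consider the function $\tau(A)=\operatorname{Re}\operatorname{tr}(A_{12}A_{23}A_{31})$ of the off-diagonal blocks. On $Z$ it equals $\nu_1\nu_2\nu_3>0$. Exchanging the first two summands of $\mathbb F^N$ reverses its sign, and therefore displaces $Z$. If $\mathbb F=\mathbb R$ and this exchange has determinant $-1$, compose it with a reflection in the first summand, which preserves $\tau$. ∎

Taking $\mathbb F=\mathbb R$ deals with the quadrics.

### 5.3. Lifting

**Proposition 5.3.** *For all sufficiently large $n$, each of $\mathrm{SO}(2n)/\mathrm U(n)$, $\mathrm{Gr}(n,2n)$ and $\mathrm{Sp}(2n)/\mathrm U(2n)$ contains a minimal Lagrangian displaced by an isometry in the identity component. For odd $n\ge9$, the space $\mathrm{Sp}(n)/\mathrm U(n)$ contains a displaceable minimal Lagrangian.*

*Proof.* The first three spaces are the orbits under $G_{\mathbb F}(2n)$ of a real orthogonal complex structure. In particular they consist of skew-adjoint matrices with square $-I$, which are traceless when $\mathbb F=\mathbb C$. Let $K=G_{\mathbb F}(n-1)$ act on the first $n-1$ coordinates. Its zero level consists of the points
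$$\begin{pmatrix}0&B\\-B^\dagger&D\end{pmatrix},\qquad BB^\dagger=I,\quad BD=0,\quad D^2=B^\dagger B-I .$$

These equations say that $D\in Y_{\mathbb F}(n+1)$, and that $B$ restricts to an isometry from $\ker D$ onto $\mathbb F^{n-1}$. When $\mathbb F=\mathbb R$, the orientation of this isometry is fixed by the choice of orbit. So $K$ acts freely, with quotient $Y_{\mathbb F}(n+1)$.

The commuting group $G_{\mathbb F}(n+1)$ acts transitively on the quotient, with moment map $D$. Hence the quotient Kähler structure is that of Section 5.1, and the orbit volume is constant. By Lemma 2.2(ii), the Lagrangian of Proposition 5.2 lifts to a minimal Lagrangian. The same element of $G_{\mathbb F}(n+1)$ displaces the lift.

For $n=2m+1$, view $\mathrm{Sp}(n)/\mathrm U(n)$ as the set of skew-adjoint quaternionic $n\times n$ matrices with square $-I$, and reduce by $\mathrm{Sp}(m)$ in the same way. Now $D\in\mathfrak{sp}(m+1)$ has rank one and satisfies $D^3=-D$. The quotient is therefore $\mathbb{CP}^{2m+1}$. Its Kähler metric is $\mathrm{Sp}(m+1)$-invariant, hence Fubini–Study, and the orbit volume is again constant. For $n\ge9$, apply Corollary 3.5 and Lemma 2.2(ii) and (iii). ∎

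Apart from two exceptional spaces, the irreducible Hermitian symmetric spaces of compact type are the Grassmannians, the quadrics, $\mathrm{SO}(2n)/\mathrm U(n)$ and $\mathrm{Sp}(n)/\mathrm U(n)$. Since $\mathrm{Gr}(k,n)\cong\mathrm{Gr}(n-k,n)$, cases 1–4 of Theorem 1 omit only finitely many of them. This completes the proof.
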